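\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}\newcommand{\cY}{\mathcal Y}\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}\newcommand{\cW}{\mathcal W}\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}\newcommand{\cH}{\mathscr H}
\newcommand{\fh}{\mathfrak h}\newcommand{\fd}{\mathfrak d}
\newcommand{\sg}{\mathsf g}\newcommand{\sH}{\mathsf H}\newcommand{\sA}{\mathsf A}
\newcommand{\pr}{\mathsf p}\newcommand{\ep}{\varepsilon_R}\newcommand{\rr}{\langle r\rangle}
\newcommand{\sm}{\mathrm{sm}}\newcommand{\bg}{\mathrm{big}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Str}{Str}\DeclareMathOperator{\res}{res}

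\begin{document}
\title{A Cheeger--M\"uller theorem for fibred boundary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the renormalized analytic torsion of an odd-dimensional manifold with a fibred boundary metric and a unitary flat bundle. It equals an intersection Reidemeister torsion times a factor determined by the geometry at infinity. No spectral or cohomological hypothesis is imposed. As consequences we obtain a gluing formula without acyclicity, and invariance of the torsion norm under perturbations of order $x^{1+\epsilon}$. Invariance fails at order $x$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction: analytic and Reidemeister torsion}

\subsection{Ray--Singer analytic torsion}
Let $(X,g)$ be a compact oriented Riemannian manifold of dimension $m$ with a unitary flat bundle $E$. Write $\Delta$ for the Hodge Laplacian and $N$ for the degree operator, and put
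\[
\theta_t(p)=\sum_k(-1)^kk\,\operatorname{tr}e^{-t\Delta_k}(p,p)\,d\mathrm{vol}(p),\qquad \Theta_X(t)=\int_X\theta_t .
\]
Near $t=0$ the function $\Theta_X$ lies in the Fr\'echet space $\cS$ of functions $t^{-m/2}f(\sqrt t)$ with $f\in C^\infty[0,1]$. If $f$ lies in $\cS+O(t^\delta)$ near zero for some $\delta>0$, define by analytic continuation
\[
\cI_\tau(f)=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\tau t^{s-1}f(t)\,dt,\qquad \cI_\infty=\lim_{\tau\to\infty}\cI_\tau .
\]
The analytic torsion of Ray and Singer \cite{RS} is given by $\log T(X,E)=\frac12\cI_\infty(\Theta_X-\Theta_X(\infty))$.

\subsection{The torsion norm and the Cheeger--M\"uller theorem}
For a graded vector space $W$ we set $\det W=\bigotimes_k(\Lambda^{\rm top}W^k)^{(-1)^{k+1}}$ and $\chi(W)=\sum_k(-1)^k\dim W^k$. The torsion norm on $\det H^*(X,E)$ is $\|\cdot\|^{RS}=T\,\|\cdot\|_{L^2}$. For a finite-dimensional Hermitian complex $W$, the same recipe gives the norm of $\det W\cong\det H^*(W)$. Applied to the cochains of a triangulation it gives the Reidemeister norm $\|\cdot\|^{Rei}$.

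\begin{thm}[\cite{Ch,Mu,Lu,BM1,BM2}]\label{CM}
Let $m$ be odd and $\partial X$ totally geodesic. Impose absolute or relative conditions on each boundary component. Then $\|\cdot\|^{RS}=2^{\chi(\partial X,E)/4}\|\cdot\|^{Rei}$.
\end{thm}

\subsection{Cheeger--M\"uller type theorems in non-compact and singular settings}
Extensions of Theorem \ref{CM} are known for cylindrical ends \cite{Ha}, fibred cusps \cite{ARS}, wedges \cite{ARS2} and conical singularities \cite{Ve,HS,Lud}. Guillarmou and Sher \cite{GS} defined the torsion of asymptotically conical manifolds under a spectral condition. They related it to conic degeneration, with a contribution from small eigenvalues that is not explicit. For fibred boundary metrics the low energy resolvent was constructed in \cite{GTV,KR}, and the torsion was introduced by Talebi \cite{Ta}.

The closest work to ours is that of Lye and Vertman \cite{LV}. They assume that the base at infinity has dimension $b\ge2$, that the metric is exact up to $O(x^3)$, and that the operator on the base satisfies a spectral gap condition and a commutation condition. They then define the torsion and prove invariance of its norm under perturbations of order $x^{b+1+\epsilon}$. Under a further acyclicity hypothesis they prove a gluing formula, following \cite{Le}. In odd dimensions we remove all these hypotheses, find the optimal order of perturbation, and compute the invariant.

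\section{Statement of the main results}

\subsection{Manifolds with fibred boundary and $\phi$-metrics}\label{setting}
Let $\overline M$ be compact, oriented and of odd dimension $m$, with a unitary flat bundle $E$ and boundary $Z\sqcup\Sigma$. Let $\phi:Z\to B$ be a fibration with fibre $F$, and put $b=\dim B\ge0$, $n=b+1$. Let $x$ define $Z$ and put $r=1/x$. We consider metrics on $M=\overline M\setminus Z$ which near $Z$ have the form
\[
g=dr^2+r^2\phi^*g_B+g_F+\fh,\qquad \fh=r^{-1}\fh_1+\fh' .
\]
Here $g_F$ is a family of fibre metrics, extended by zero on a horizontal distribution. The components of $\fh_1$ in the coframe $dr$, $r\phi^*T^*B$, $T^*F$ do not depend on $r$. The tensor $\fh'$ has \emph{order} $x^{1+\epsilon}$ for some $\epsilon\in(0,1]$, meaning that its components, with all derivatives by $r\partial_r$ and by vector fields on $Z$, are $O(x^{1+\epsilon})$. This class contains every smooth $\phi$-metric in the sense of \cite{LV}. (A horizontal part of $g_F$ has order $x^2$ and can be absorbed in $\fh'$.) For notation we assume that the collar contains $\{r\ge\frac12\}$; any other radius would do.

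The regular boundary $\Sigma$ is only needed for gluing and may be empty. Near it $g$ is a product and we impose relative conditions. We write $H^*(\overline M)=H^*(\overline M,\Sigma;E)$, and $\mathcal H_{(2)}$ for the $L^2$-harmonic forms on $M$.

The fibre-harmonic forms of degree $q$ form a flat bundle $\cH^q$ over $B$, with differential $\fd$. Its $L^2$-metric need not be flat. Let
\[
A^p=\bigoplus_qH^p(B,\cH^q),\qquad A=\bigoplus_pA^p ,
\]
realized by harmonic forms and graded by the total degree $p+q$. We call $p$ the \emph{base degree}. For $|b-2p|\le1$, let $\Lambda^p\subset A^p$ consist of the leading terms of $\omega|_Z$, where $\omega$ is closed on $(\overline M,\Sigma)$ and $\omega|_Z$ has base degree at least $p$. Put
\[
\Lambda=\bigoplus_{|b-2p|\le1}\Lambda^p,\qquad A_-=\Lambda\oplus\bigoplus_{b-2p\ge2}A^p,\qquad A_+=A\ominus A_- .
\]
We call the end \emph{critical} if $b$ is odd and $A^{(b\pm1)/2}\ne0$. We set
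\[
\chi_c=\chi\big(A_+\cap A^{(b-1)/2}\big)+\chi\big(A_-\cap A^{(b+1)/2}\big),
\]
which is zero unless the end is critical. The spectral condition of \cite{GTV,LV} forces $A^p=0$ for $|b-2p|\le1$, so it excludes critical ends.

\subsection{First main result: existence of the analytic torsion}
\begin{thm}\label{main1}
For every metric as in \S\ref{setting} the following hold.
\begin{enumerate}
\item As $\ell\to\infty$ we have $\int_{r\le\ell}\theta_t=c_1(t)\ell+c_2(t)\log\ell+\Theta(t)+o(1)$. The finite part $\Theta$ lies in $\cS$ near $t=0$ and has a limit $\Theta(\infty)$.
\item The limit
\[
\log T(M,E;g):=\tfrac12\lim_{\tau\to\infty}\Big(\cI_\tau\big(\Theta-\Theta(\infty)\big)-\chi_c\log\log\sqrt\tau\Big)
\]
exists. If the end is not critical, then $\Theta(t)=\Theta(\infty)+O(t^{-\delta})$ for some $\delta>0$.
\end{enumerate}
\end{thm}

For a non-critical end this is the zeta-regularized torsion of \cite{GS,Ta,LV}. If $\chi_c\ne0$, the theorem shows that $\Theta$ has no expansion in terms $t^{-j/2}\log^lt$, $l\in\mathbb N_0$, so the usual definition has to be modified. This occurs: for a solid torus whose boundary is fibred by meridians, $\chi_c=-2$.

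\subsection{Second main result: a Cheeger--M\"uller theorem}
In \S\ref{finite} we construct an exact sequence of complexes $0\to\cW_+\to\cW\to A_-\to0$ with $H^*(\cW)=H^*(\overline M)$ and $H^*(\cW_+)\cong\mathcal H_{(2)}$. It identifies $\det H^*(\overline M)$ with $\det\mathcal H_{(2)}\otimes\det A_-$. We define the \emph{intersection Reidemeister norm} on $\det\mathcal H_{(2)}$ by
\[
\|\xi\|^{IR}=\|\xi\otimes\eta\|^{Rei}\big/\|\eta\|_{L^2(B)},\qquad 0\ne\eta\in\det A_- .
\]

We need three more quantities. Put $\alpha_p=p-\frac{b-1}2$. Let $\lambda$ run through the positive eigenvalues of $\fd^*\fd$ on $\Omega^p(B,\cH^q)$, and write $\nu=(\lambda+\alpha_p^2)^{1/2}$. Set
\[
\zeta_B(s)=\sum_{p,q}(-1)^{p+q}\sum_\lambda\sum_{j\ge0}\big((\nu+\alpha_p+j)(\nu-\alpha_p+j+1)\big)^{-s},\qquad
\gamma_a=\frac{2^{1-a/2}\sqrt\pi}{\Gamma(\frac{a+1}2)} .
\]
Finally, let $\mathfrak e$ be the push-forward to $B$ of the Euler density of $dr^2+\sin^2r\,g_B$ on $(0,\frac\pi2)\times B$. It vanishes for even $b$.

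\begin{thm}\label{main2}
The function $\zeta_B$ continues holomorphically to $s=0$, and $\|\cdot\|^{RS}_{(M,E,g)}=e^{\mathcal A}\,\|\cdot\|^{IR}$, where
\[
\mathcal A=\frac{\log2}4\chi(Z\sqcup\Sigma,E)+\frac12\zeta_B'(0)-\frac12\sum_p\chi(A^p)\log\gamma_{|b-2p|}-\int_B\mathfrak e\,\log T(F_y,E)-\mathfrak m(\fh_1).
\]
The term $\mathfrak m$, defined in \eqref{mass}, depends only on the data at infinity and is a polynomial in $\fh_1$. It vanishes if $\fh_1=0$ or $\dim F=0$. For even $b$,
\begin{equation}\label{evenb}
\zeta_B'(0)=\frac d{ds}\Big|_{s=0}\sum_{p,q}(-1)^{p+q}\sum_\lambda(\nu+\alpha_p)^{-s}.
\end{equation}
\end{thm}

The term \eqref{evenb} is of the type found for bounded cones in \cite{Ve,HS}. The integral over $B$ is of the type found in adiabatic limits \cite{Ma}.

\begin{Rem}
For $M=\R^3$ the series in \eqref{evenb} is $2\zeta(s)+1$, with $\zeta$ the Riemann zeta function. Since $\gamma_2=2$, we get $\mathcal A=\frac12\log2-\frac12\log2\pi-\log2=-\frac12\log4\pi$. Also $\|1\|^{IR}=\sqrt{4\pi}$. So the theorem gives $T(\R^3)=1$, as it should.
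\end{Rem}

\subsection{Third main result: optimal invariance and gluing}
\begin{thm}\label{main3}
Two metrics as in \S\ref{setting} whose difference has order $x^{1+\epsilon}$ define the same torsion norm. If $\dim F=0$, order $x$ suffices. On $\R^3\times S^2$ there are two smooth $\phi$-metrics whose difference has order $x$ and whose torsion norms differ.
\end{thm}

\begin{thm}\label{main4}
Let $M$ have no regular boundary. Cut it along a compact hypersurface $\Sigma$, near which $g$ is a product, into $M_1$ and a compact piece $M_2$. Let $\Lambda_1$ be the space $\Lambda$ of $(M_1,\Sigma)$. There is a canonical isomorphism
\[
\Phi:\det\mathcal H_{(2)}(M_1,\Sigma)\otimes\det\Lambda_1\otimes\det H^*(M_2,E)\to\det\mathcal H_{(2)}(M)\otimes\det\Lambda
\]
with $\|\Phi\xi\|=2^{-\chi(\Sigma,E)/2}\|\xi\|$. Here $\det\Lambda_1$ and $\det\Lambda$ carry the $L^2(B)$-norms, and the other lines carry the torsion norms.
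\end{thm}

Under the spectral condition of \cite{LV} we have $\Lambda=\Lambda_1=0$. Theorem \ref{main4} is then their gluing formula, without the acyclicity hypothesis.

As in \cite{Ha,GS,ARS}, the proof approximates $M$ by compact manifolds. In place of a resolvent construction we use bounded homotopy equivalences, in the manner of Gromov and Shubin \cite{GrS}, and Gilkey's counting of indices \cite{Gi}. We only treat the alternating sum $\Theta$, and make no claim about determinants in a single degree. Below, constants are independent of the large parameter $R$, and $\delta\in(0,\frac14]$ is a small constant.

\section{Low eigenvalues on a truncated $\phi$-manifold}

Put $\bar R=\pi R/2$, $\rho=R\sin(r/R)$ and $\rr=\max(r,1)$. Fix a cutoff $\psi$ equal to $1$ near $0$ and supported in $[0,1)$. Fix another, $\psi_0$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Equip $M_R=\{r\le\bar R\}$ with
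\[
g_R=g+\psi_0(r)(\rho^2-r^2)\phi^*g_B+(\psi(r/R)-1)\fh .
\]
These metrics are uniformly equivalent to $g$, and $|g_R-g|\le C(r/R)^2$. The double of $M_R$ along $r=\bar R$ is smooth. Let $\cC_R$ be the $L^2$ de Rham complex of $M_R$, with absolute conditions at $r=\bar R$.

On $r\ge1$, up to a factor $1+O(1/r)$, the norm of $\cC_R$ is obtained by integrating $|\omega|_\rho^2=\sum_p\rho^{b-2p}\|\omega_p\|^2_{L^2(Z)}$ over $r$. A bounded operator which raises the base degree by at least $j$ has norm $O(r^{-j})$ for $|\cdot|_\rho$.

\subsection{Reduction of the boundary complex}
Let $\iota$ be the inclusion of the fibre-harmonic forms and $\Pi$ the projection onto them. Split $\Omega^*(B,\cH)=A\oplus A^\perp$.

\begin{Lem}\label{HPL}
There is a differential $\partial$ on $A$, raising the base degree by at least two, with the following property. Let $\mathcal B=(A,\partial)\oplus(A^\perp,\fd)$. There are $L^2$-bounded chain maps $J:\mathcal B\to\Omega^*(Z,E)$ and $J':\Omega^*(Z,E)\to\mathcal B$, and a bounded operator $K$, with
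\[
J'J=1,\qquad 1-JJ'=dK+Kd,\qquad KJ=0 .
\]
The operators $J-\iota$ and $J'-\Pi$ raise the base degree, and $K$ does not lower it.
\end{Lem}

\begin{proof}
Write $d=d_F+d'$, where $d'$ raises the base degree, and let $G=d_F^*\Delta_F^{-1}$. The homological perturbation lemma \cite{Cr} shows that the finite sums
\[
J_1=\sum_j(-Gd')^j\iota,\qquad J_1'=\Pi\sum_j(-d'G)^j,\qquad K=G\sum_j(-d'G)^j
\]
satisfy the three identities, for the differential $\Pi d'J_1=\fd+\fd'$ on $\Omega^*(B,\cH)$. Here $\fd'$ raises the base degree by at least two. Since $G^2=G\iota=\Pi G=0$, horizontal derivatives enter $J_1,J_1',K,\fd'$ only through commutators. These operators are therefore smooth families of bounded operators on the fibres.

Apply the same lemma to $\fd+\fd'$, using $G_B=\fd^*\Delta_B^{-1}$. This gives $\partial$ and a chain map $j:A\to\Omega^*(B,\cH)$ such that $j-1$ raises the base degree. Define $U_1=j$ on $A$, and $U_1=(\fd+\fd')G_B+G_B\fd=1+\fd'G_B$ on $A^\perp$. Then $U_1$ is a bounded unipotent chain map from $\mathcal B$ to $(\Omega^*(B,\cH),\fd+\fd')$. Take $J=J_1U_1$ and $J'=U_1^{-1}J_1'$.
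\end{proof}

We apply these operators for each $r$ to forms on the collar, with the usual sign rule for $dr$.

\subsection{A finite-dimensional model}\label{finite}
Let $\cW$ consist of the smooth forms $\omega$ on $(\overline M,\Sigma)$ which on $r\ge\frac34$ are the pullback of $J(\res\omega)$, for some $\res\omega\in A$. By Lemma \ref{HPL}, $\cW$ computes $H^*(\overline M)$. By the same lemma, $\Lambda^p$ is the set of leading terms of $\res\omega$ for closed $\omega\in\cW$ with $\res\omega\in A^{\ge p}$.

The space $A_+$ is a subcomplex of $A$. Put $\cW_+=\res^{-1}(A_+)$, so that $\cW/\cW_+=A/A_+\cong A_-$. Denote the differential of this quotient by $\partial_-$. Choose a graded space $\cK$ of cocycles representing $H^*(\cW_+)$. By the definition of $\Lambda$,
\[
\res\cK\subset\bigoplus_{b-2p\le-2}A^p,\qquad\text{hence}\quad \rr^\delta\cK\subset L^2(M).
\]
We will see that $\cK\cong\mathcal H_{(2)}$, which is a form of the Hodge theorem of \cite{HHM}.

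\begin{Lem}\label{V}
There is a linear section $\sigma:A_-\to\cW$ with $d\sigma=0$ on $\Lambda$, such that $V=\cK\oplus\sigma A_-$ is a subcomplex quasi-isomorphic to $\cW$. We may arrange that $\res\sigma a=a$.
\end{Lem}

\begin{proof}
On $\Lambda$ choose closed lifts, with $\res\sigma a-a$ in $A_+$ and of higher base degree than $a$. On the other summands use descending induction on $p$ to achieve $d\sigma a-\sigma\partial_-a\in\cK$. For any lift $\tilde a$ of $a$, the form $w=d\tilde a-\sigma\partial_-a$ lies in $\cW_+$. By induction $dw\in\cK$, so $dw=0$. Thus $w\in\cK+dw'$ with $w'\in\cW_+$, and we set $\sigma a=\tilde a-w'$. The five lemma gives the quasi-isomorphism.

The automorphism of $A$ which equals $\res\sigma$ on $A_-$ and $1$ on $A_+$ differs from $1$ by a map raising the base degree. Absorb it in $J$, $J'$ and $\partial$.
\end{proof}

In particular $\partial\Lambda=0$ from now on.

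\subsection{The model complex}
Let $\cY_R$ be the $L^2$-complex of $\Omega^*(B,\cH)$-valued forms on $(0,\bar R]$, with norm $\int|\cdot|_\rho^2\,dr$, differential $dr\wedge\partial_r+\fd$ and maximal domain. We make two changes. On the summands $A^p$ with $|b-2p|=1$ we use the interval $[\frac12,\bar R]$. On $A_+\cap A^p$ with $|b-2p|\le1$ we impose the Dirichlet condition at the inner end. Put
\[
\ep=(\log R)^{-1/2}\ \text{ if the end is critical},\qquad \ep=R^{-\delta}\ \text{ otherwise}.
\]
The next lemma is proved in Appendix \ref{app}.

\begin{Lem}\label{model}
\begin{enumerate}
\item The harmonic forms of $\cY_R$ are the constants in $A_-$. Each basis vector of $A_+\cap A^{(b-1)/2}$ gives one eigenvalue $(1+o(1))/(R^2\log R)$ of $d^*d$. Let $\cY_R^\sm$ be the subcomplex generated by all these eigenforms, and $\cY_R^\bg$ its orthogonal complement.
\item Multiplied by $R^2$, the eigenvalues of $\cY_R^\bg$ converge to positive limits. For a non-critical end they do not depend on $R$. At most $C(1+R\lambda)^n$ eigenvalues of $\cY_R$ lie below $\lambda^2$.
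\item With $D=d+d^*$ we have $\|\rr^{-\delta}y\|\le C\ep(\|y\|+R\|Dy\|)$ on $\cY_R$.
\end{enumerate}
\end{Lem}

Fix a norm on $\cK$ and let $\cM_R=\cK\oplus\cY_R$, with $\rr=1$ on $\cK$. Let $\pr$ be the orthogonal projection onto $\cK\oplus A_-$, which we identify with $V$. Give $\cM_R$ the differential $d_\cY+d_V\pr$. Then $\cM_R$ is the orthogonal sum of the complexes $\cM_R^\sm=\cK\oplus\cY_R^\sm$ and $\cY_R^\bg$.

A fixed non-zero vector of $A_-\cap A^p$ has squared norm comparable to $R^{b-2p+1}$, or to $\log R$ if $b-2p=-1$. The differential $d_V$ vanishes on $\cK$ and $\Lambda$. On the other summands it maps into $\cK$ or raises $p$ by at least two. Hence
\begin{equation}\label{dV}
\|d_V\|\le CR^{-3/2},\qquad \|d|_{\cM_R^\sm}\|\le C\ep/R .
\end{equation}

\subsection{Comparison with the model}
For $y\in\cY_R$ let $\iota y\in\cC_R$ be the corresponding fibre-harmonic form on $r\ge1$, extended by zero. Note that $\|\iota y\|=\|y\|+O(\|\rr^{-\delta}y\|)$.

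\begin{Prop}\label{maps}
There are chain maps $\Psi:\cM_R\to\cC_R$ and $\Psi':\cC_R\to\cM_R$ which are homotopy inverse to each other. The maps and the homotopies are bounded uniformly in $R$. On $V$ the map $\Psi$ is the inclusion, and
\begin{equation}\label{near}
\|\Psi y-\iota y\|+\|\Psi'^*y-\iota y\|\le C\|\rr^{-\delta}y\|,\qquad y\in\cY_R .
\end{equation}
\end{Prop}

\begin{proof}
Let $\mathcal E$ be the complex of $\mathcal B$-valued forms on $[1,\bar R]$ with the Dirichlet condition at $1$, and let $\cC'=V\oplus\mathcal E$. We norm $\cC'$ through the embedding
\[
f_0:\cC'\to\cM_R,\qquad f_0(k+\sigma a,u)=(k,a+u).
\]
The differential of $\cC'$ is $d=d_0+\partial$, where $d_0$ is induced by $d_\cY$ and $\partial(v,u)=(dv,\partial u)$.

\emph{Step 1: the compact part.} The map $f(v,u)=v+Ju$ is a bounded chain map $\cC'\to\cC_R$. The $L^2$-complex of the core $\{r\le1\}$ has closed range and is quasi-isomorphic to its subcomplex $V$. So there is a bounded operator $H$ on the core, vanishing on $V$, such that $\pi=1-dH-Hd$ is a bounded projection onto $V$.

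Let $\tilde H$ be the following composition: restrict to the core, apply $H$, extend by reflection across $r=1$, and cut off before $r=\frac54$. The form $\omega_1=\omega-(d\tilde H+\tilde Hd)\omega$ depends boundedly on $\omega$ and equals $\pi\omega$ on the core. Put
\[
f'\omega=\big(\pi\omega,\ J'(\omega_1-\pi\omega)\big).
\]
Then $f'f=1$. Moreover $ff'$ is homotopic to $1$ through the uniformly bounded map $\omega\mapsto\tilde H\omega+K(\omega_1|_{r\ge1})$.

\emph{Step 2: the tip.} The part of $\cY_R$ over $r\le1$ has closed range and cohomology $A_-$. On $A^\perp$ this follows from the contraction $G_B$, and on $A$ from Hardy's inequality. So Step 1 applies to $f_0$, for the differentials $d_0$ and $d_\cY$. It gives a left inverse $f_0'$ and a homotopy $H_0$ from $f_0f_0'$ to $1$. Both $H_0$ and $1-f_0f_0'$ are localized in $r\le2$, and both vanish on $V$.

Put $\Psi_0=\pr+(1-\pr)f_0'$. Then $f_0$ and $\Psi_0$ are homotopy inverse chain maps between $(\cC',d_0+\partial\pr)$ and $\cM_R$. Indeed $\Psi_0f_0=1$, and the homotopy for $f_0\Psi_0$ is $(1-\pr)H_0$.

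\emph{Step 3: removing $\partial$.} For an $A$-valued one-form $w\,dr$, let $\Gamma(w\,dr)\in\cC'$ be its $d_0$-primitive in $\ker\pr$. Let $\Gamma=0$ on the other components. On the $A$-valued part, including $V$, we have $1-\pr=d_0\Gamma+\Gamma d_0$. There
\[
U:=1+\partial\Gamma=\pr+d\Gamma+\Gamma d_0,\qquad dU=\partial\pr+d\Gamma d_0=U(d_0+\partial\pr).
\]
On the $A^\perp$-valued part $\partial=0$ and $U=1$. Also $U^{-1}=1-\partial\Gamma$. We claim that
\begin{equation}\label{Gamma}
\|\rr^\delta\,\partial\Gamma\,\rr^\delta\|\le C .
\end{equation}
If $w$ takes values in $\Lambda$, then $\partial\Gamma(w\,dr)=0$. If it takes values in $A_+$, put $W=\int_1^rw$. If it takes values in $A^p$ with $b-2p\ge2$, put $W=-\int_r^{\bar R}w$. In both cases the Cauchy--Schwarz inequality gives
\[
|W(r)|_\rho\le Cr^{1/2+\delta}\|\rr^{-\delta}w\| .
\]
We have $\Gamma(w\,dr)=(1-\pr)\tilde W$ with $\tilde W=(\sigma W(1),W-W(1))$. Since $\partial$ gains a factor $r^{-2}$ and $\rr^\delta\cK\subset L^2$, we get $\|\rr^\delta\partial\tilde W\|\le C\|\rr^{-\delta}w\|$. By \eqref{dV}, $\|\rr^\delta\partial\pr\tilde W\|\le CR^{2\delta-1/2}\|\rr^{-\delta}w\|$. This proves \eqref{Gamma}.

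\emph{Step 4.} Put $\Psi=fU\Psi_0$ and $\Psi'=f_0U^{-1}f'$. The estimate \eqref{near} follows from \eqref{Gamma}, from $J-\iota=O(1/r)$ and $J'-\Pi=O(1/r)$, from $\rr^\delta\cK\subset L^2$, and from the localization of the remaining corrections in $r\le2$.
\end{proof}

\begin{Prop}\label{eigen}
In each degree, $d^*d$ on $\cC_R$ has as many positive eigenvalues of size $O(\ep^2R^{-2})$ as it has positive eigenvalues on $\cM_R^\sm$. Let $\mu_1^2\le\mu_2^2\le\dots$ be the following ones. Let $\hat\mu_j^2$ be the positive eigenvalues of $d^*d$ on $\cY_R^\bg$, with $\hat\mu_j=\infty$ if there are none. Then
\[
\mu_j^{-1}\le C\hat\mu_j^{-1}+C,\qquad |\mu_j^{-1}-\hat\mu_j^{-1}|\le CR\,\ep^{1/2} .
\]
\end{Prop}

\begin{proof}
Let $\varkappa$ be the rank of $d$ on $\cM_R^\sm$ in the given degree. Write $d^{-1}$ for the minimal primitive, and $s_i$ for the singular values of $d^{-1}$ on the exact forms of $\cC_R$. Let $Q$ be the spectral projection of $\cY_R^\bg$ onto $[0,\lambda_0^2]$, where $\lambda_0=\ep^{-1/2}/R$. By \eqref{near} and Lemma \ref{model}(3),
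\[
\|\Psi Q\|,\ \|Q\Psi'\|\le1+C\ep^{1/2} .
\]
An exact form $\omega\in\cC_R$ has the primitive $\Psi d^{-1}\Psi'\omega+H_1\omega$, where $H_1$ is a uniformly bounded homotopy. On $\cM_R$, the operator $d^{-1}$ is the sum of an operator of rank $\varkappa$, of $Qd^{-1}Q$, and of an operator of norm at most $\lambda_0^{-1}$. Hence
\[
s_{j+\varkappa}\le C\hat\mu_j^{-1}+C,\qquad s_{j+\varkappa}\le(1+C\ep^{1/2})\hat\mu_j^{-1}+CR\,\ep^{1/2}.
\]

For the lower bound suppose $\hat\mu_j\le\lambda_0$. Let $y$ lie in the span of the first $j$ coexact eigenforms of $\cY_R^\bg$, and let $v\in\cM_R^\sm$ be coexact. Let $u$ be any primitive of $\omega=\Psi d(y+v)$. Then $\Psi'u$ equals $y+v$ modulo closed forms, up to an error of norm $O(\|d(y+v)\|)=O(\lambda_0\|y+v\|)$. Therefore $\|v\|\le C\|u\|$ and $\|y\|\le(1+C\ep^{1/2})\|u\|$. In particular the forms $\omega$ fill a space of dimension $j+\varkappa$. By \eqref{dV},
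\[
\|\omega\|\le\big((1+C\ep^{1/2})\hat\mu_j+C\ep/R\big)\|u\| .
\]
Since $c/R\le\hat\mu_j$, the min-max principle gives $s_{j+\varkappa}\ge(1-C\ep^{1/2})\hat\mu_j^{-1}$. The same argument with $y=0$ gives $s_\varkappa\ge cR/\ep$. If $\hat\mu_j>\lambda_0$, the required lower bound is trivial.
\end{proof}

It follows that
\begin{equation}\label{count}
\#\{\text{eigenvalues of }\Delta_{M_R}\text{ below }\lambda^2\}\le C(1+R\lambda)^n(1+\lambda)^{m-n}.
\end{equation}
For small $\lambda$ this is the first inequality of Proposition \ref{eigen}. For $\lambda\ge c$ it holds because $M_R$ has bounded geometry and volume $O(R^n)$. By \cite{Do}, the bound persists for uniformly equivalent metrics.

Let $S_R\subset\cC_R$ be the span of the eigenforms of $\Delta$ with eigenvalue $O(\ep^2R^{-2})$, and let $P$ be the projection onto it. By Propositions \ref{maps} and \ref{eigen}, $S_R$ and $\cM_R^\sm$ have the same dimension in each degree.

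\begin{Prop}\label{small}
The harmonic projection $k\mapsto k_h$ is an isomorphism $\cK\to\mathcal H_{(2)}$. If $\cK$ is normed through it, then $P\Psi:\cM_R^\sm\to S_R$ is an isomorphism of complexes which distorts norms by a factor $1+o(1)$.
\end{Prop}

\begin{proof}
Let $\mathsf q$ be the projection onto $\cM_R^\sm$, and let $v\in\cM_R^\sm$ be a unit vector. Write $(1-P)\Psi v=du+u'$ with $u'$ coexact. Then $\|u\|\le CR$ and $\|u'\|\le CR\|d\Psi v\|\le C\ep$. By \eqref{dV}, $\mathsf q\Psi'du=d\mathsf q\Psi'u=O(\ep)$ and $\mathsf q\Psi'\Psi v=v+O(\ep/R)$. Thus
\begin{equation}\label{left}
\mathsf q\Psi'P\Psi v=v+O(\ep).
\end{equation}
So $P\Psi$ is an isomorphism with uniformly bounded inverse.

For a unit vector $y\in\cY_R^\sm$, \eqref{near} and \eqref{left} give $\langle P\iota y,\iota y\rangle=1+o(1)$. Hence $P\Psi y=\iota y+o(1)$. By Lemma \ref{model}(3), these forms have mass $o(1)$ on each compact set.

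Next let $\omega\in\mathcal H_{(2)}$. Since $\omega$ is closed, $(1-P)\omega=du$ with $\|du\|\le C$ and $\|u\|\le CR$. As $g_R\to g$ locally uniformly, and $\omega$ is $g$-orthogonal to $d(\psi(r/R)u)$,
\[
\|du\|^2=\langle\omega,du\rangle_{g_R}=\big\langle\omega,d\big((1-\psi(r/R))u\big)\big\rangle_g+o(1)\le C\|\omega\|_{L^2(r\ge cR)}+o(1)\to0 .
\]
For $k\in\cK$, the form $k-k_h$ is an $L^2$-limit of forms $du_i$ with $u_i$ of compact support. For fixed $i$ we have $Pdu_i=dPu_i\to0$. Hence $Pk=k_h+o(1)$.

By \eqref{left}, the map $k\mapsto k_h$ is injective. A form $\omega\in\mathcal H_{(2)}$ orthogonal to its image is asymptotically orthogonal to $P\Psi\cM_R^\sm=S_R$, and also asymptotically contained in $S_R$. So it is zero. Finally, $k_h$ and $\iota y$ are asymptotically orthogonal, which gives the statement about norms.
\end{proof}

\section{Asymptotics of the heat supertrace on a $\phi$-manifold}

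\subsection{Dependence on the metric}
Because $d$ does not depend on the metric, derivatives of the heat operator can be bounded uniformly in $t$; compare \cite{AKM}. In this paragraph we write $d,d^*$ for $\sqrt t\,d,\sqrt t\,d^*$. Under a variation of the metric, $\dot d^*=d^*L-Ld^*$ for an endomorphism $L$ with $|L|\le C|\dot g|$. For $|\mathrm{Im}\,z|\ge1$ the operators
\[
R_1=(d+d^*-z)^{-1},\qquad R_2=dR_1,\qquad R_3=R_1d^*,\qquad R_4=dR_1d^*
\]
are bounded by powers of $|z|$, by the spectral theorem. Using $d^*R_1=1+zR_1-R_2$ we find
\begin{equation}\label{system}
\begin{aligned}
\dot R_1&=R_1L(1+zR_1-R_2)-R_3LR_1,&\dot R_3&=R_1L(zR_3-R_4)+R_3L(1-R_3),\\
\dot R_2&=R_2L(1+zR_1-R_2)-R_4LR_1,&\dot R_4&=R_2L(zR_3-R_4)+R_4L(1-R_3).
\end{aligned}
\end{equation}
Write $e^{-t\Delta}$ as $R_1(2i)^{m+1}$ times the Cauchy integral of $(z-2i)^{m+1}e^{-z^2}R_1(z)$ over $|\mathrm{Im}\,z|=1$. By \eqref{system}, each derivative of $e^{-t\Delta}$ is an integral of products of the $R_j$ and of derivatives of $L$. Every such product contains at least $m+1$ factors $R_1(2i)$. On a compact manifold, H\"older's inequality therefore bounds the trace norm:
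\begin{equation}\label{tracenorm}
\big\|\tfrac{d}{d\gamma}e^{-t\Delta_\gamma}\big\|_1\le C\|\dot g\|_\infty\Tr(1+t\Delta)^{-(m+1)/2}.
\end{equation}

We also use finite propagation speed, as in \cite{CGT}, in the following form.

\begin{Lem}\label{local}
Let two complete metrics agree within distance $\ell\ge\sqrt t$ of a set $W$. Suppose that one of them satisfies $\int_W\operatorname{tr}1_{[0,\lambda^2]}(\Delta)\le C_W(\sqrt t\lambda)^m$ for $\lambda\ge t^{-1/2}$. Then their integrals $\int_W\theta_t$ differ by at most $CC_We^{-c\ell^2/t}$.
\end{Lem}

\begin{proof}
Dominate $1_{[-\lambda,\lambda]}(D)$ by $\varphi(D/\lambda)$, where $\varphi\ge0$ is a Schwartz function with Fourier support in $[-1,1]$. This transfers the hypothesis to the other metric. Now split the Gaussian into a function with Fourier support in $[-\ell/\sqrt t,\ell/\sqrt t]$ and a rest. The first part gives the same kernel over $W$ for both metrics. The rest is $O(e^{-c\ell^2/t})$ in the Schwartz space.
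\end{proof}

\subsection{The local expansion}
On $\R^n_v\times F$ consider the metrics
\[
g_{h,\beta}=\sg_{ij}(hv)\,dv^idv^j+\sg_F(hv)+\beta\,\sH(hv),\qquad \sg_{ij}(0)=\delta_{ij}.
\]
The tensors $\sg_F$ and $\sH$ are written with respect to the horizontal distribution spanned by $\partial_{v^i}+h\sA_i(hv)$, where the $\sA_i$ are vertical vector fields. The data $\sg,\sg_F,\sA,\sH$ are bounded with all derivatives, and $\sg,\sg_F$ are uniformly positive. Let $\vartheta_t(h,\beta)\,dv$ be the integral of $\theta_t$ over the fibre at $v=0$.

\begin{Lem}\label{symbol}
For small $h,\beta$ and $1\le t\le h^{-2}$,
\[
|\partial_h^j\partial_\beta^i\vartheta_t|\le Ct^{(j-n)/2}.
\]
The same bound holds for the unweighted heat trace. For $t\le1$, the function $\vartheta_t$ is smooth in $(h,\beta)$ with values in $\cS$. The Taylor coefficients at $(0,0)$ are polynomials in the jets of the data at $0$. All bounds are uniform for bounded sets of data.
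\end{Lem}

\begin{proof}
For $t\le1$ this is the usual heat parametrix in bounded geometry. Let $t\ge1$, let $W$ be a cube of side $\sqrt t$ in $\R^n$, and let $\varphi$ be a cutoff at the same scale around it. Then
\[
\varphi R_1=R_1^{\rm tor}\big(\varphi+\sqrt t\,[D,\varphi]R_1\big),
\]
where $R_1^{\rm tor}$ is the resolvent on the product of $F$ with a torus of size comparable to $\sqrt t$. Its eigenvalues are comparable to those of a product metric \cite{Do}. So the Schatten norm $\|1_WR_1(2i)\|_{m+1}$ is bounded uniformly in $t$ and $W$.

Let $w=\exp\big(c(1+|v|^2/t)^{1/2}\big)$ with $c$ small. Summing over cubes gives $\|w^{-1}R_1(2i)\|_{m+1}\le C$. Conjugation by a bounded power of $w$ changes $\sqrt tD$ by a small bounded operator. By the resolvent identity, it preserves this estimate and the bounds on $R_1,\dots,R_4$.

The derivatives $(\sqrt t\partial_v)^\gamma\partial_h^j\partial_\beta^ig_{h,\beta}$ are $O(t^{j/2}w)$, since $\sqrt t\,h\le1$. A $v$-derivative of the fibre-integrated density is a derivative along the family of translated metrics. Let $W$ be centred at $0$, and distribute powers of $w^{-1}$ over the factors produced by \eqref{system}. We find that all derivatives $(\sqrt t\partial_v)^\gamma\partial_h^j\partial_\beta^i$ of this density have $L^1(W)$-norm $O(t^{j/2})$. The Sobolev embedding $W^{n,1}\subset L^\infty$ gives the pointwise bound. At $h=\beta=0$ the derivatives of the metric are polynomials in $v$ whose coefficients are jets of the data. This proves the statement about Taylor coefficients.
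\end{proof}

Now let the data come from a fibration over a Riemannian manifold $Y^n$. We use normal coordinates at $y\in Y$ and trivialize by radial parallel transport. Write $\vartheta_t(h,h)\sim\sum_kc_k(t)h^k$. Let $\mathsf R$ be the curvature of $Y$ and $e$ its Euler density. For even $n$, the Lovelock tensor $\mathsf P^{ij}$ is the contraction of $\frac n2-1$ copies of $\mathsf R$ with the generalized Kronecker symbol of rank $n-1$. It is symmetric and divergence free. For odd $n$ put $\mathsf P=0$.

\begin{Prop}\label{cancel}
We have $c_k=0$ for $k<n-1$, and
\[
c_{n-1}=t^{-1/2}\chi(F,E)\,e',\qquad c_n=e\,\Theta_{F_y}(t)+\operatorname{div}(\mathsf P\omega_t)+c_n^\sH(t).
\]
Here $e'$ is a polynomial in $\mathsf R$. The one-form $\omega_t$ is a linear function of the horizontal Lie derivative of $g_F$. The term $c_n^\sH$ is a polynomial in the jets of $\sH$ without constant term, and is $O(t^{-1/2})$ for $t\ge1$.
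\end{Prop}

\begin{proof}
Expand $c_k$ in monomials in the jets, labelled by horizontal indices. The order of a factor is the power of $h$ that it carries. Its \emph{defect} is twice its order minus its number of indices:
\[
\begin{array}{c|cccc}
\text{factor}&\partial^\gamma\sg_{ij},\ |\gamma|\ge2&\partial^\gamma\sg_F,\ |\gamma|\ge1&\partial^\gamma\sA_i,\ |\gamma|\ge1&\partial^\gamma\sH\\\hline
\text{order}&|\gamma|&|\gamma|&|\gamma|+1&|\gamma|+1\\
\text{defect}&|\gamma|-2&|\gamma|&|\gamma|+1&\ge|\gamma|
\end{array}
\]
By reflection symmetry, each index occurs an even number of times in a monomial. On a product $X\times\R$ the index density $\operatorname{str}e^{-t\Delta}$ vanishes, and $\theta_t$ is $-(4\pi t)^{-1/2}$ times the index density of $X$. So every monomial of $c_k$ involves at least $n-1$ different indices, and every monomial of the index density involves all $n$. It follows that $k\ge n-1$.

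\emph{Monomials in the jets of $\sg$ alone.} These are computed on the product $Y\times F_y$. There $\vartheta_t=\chi(F,E)\theta^Y_t+\Theta_{F_y}(t)\operatorname{str}e^{-t\Delta_Y}$. The first summand has no term of order $n$, since either $n$ or $\dim F$ is odd. The local Gauss--Bonnet theorem gives the stated terms with $e'$ and $e$.

\emph{Other monomials with $k=n-1$.} These have defect zero. They are thus products of copies of $\mathsf R$ and of $j\ge1$ undifferentiated horizontal components of $\sH$, and each omits one index. Those omitting a given index sum to a multiple of the coefficient of $h^{n-1-j}\beta^j$ in the fibre-integrated index density in base dimension $n-1$. By the same count, this coefficient is a polynomial $\mathcal P(\mathsf R,\sH(y))$ which contains no derivatives of $\sH$.

For a closed manifold $Y'$ of dimension $n-1$, the McKean--Singer formula on $Y'\times F$ gives $\int_{Y'}\mathcal P=0$. Replacing $\sH$ by $\varphi\sH$ gives $\int_{Y'}\varphi^j\mathcal P=0$ for every function $\varphi$. So $\mathcal P=0$.

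\emph{Monomials with $k=n$ containing $\sH$.} These form $c_n^\sH$. The bound is Lemma \ref{symbol} with $j\le n-1$.

\emph{The remaining monomials with $k=n$.} They contain a jet of $\sg_F$ or of $\sA$, but no $\sH$. Their defect is positive and even, so it equals two and they have $2(n-1)$ indices. For each of their factors the order and the number of indices have the same parity, so $n$ is even. Apart from copies of $\mathsf R$, they consist of one of
\[
\partial^2\sg_F,\qquad \partial\sg_F\,\partial\sg_F,\qquad \partial\sA,\qquad \nabla\mathsf R\,\partial\sg_F .
\]
Their sum is $O(n)$-invariant and vanishes on restriction to dimension $n-2$. By Weyl's second fundamental theorem (used in the same way in \cite{GPS}), it is a sum of contractions with the generalized Kronecker symbol of rank $n-1$.

Such a contraction alternates over two groups of $n-1$ slots. By the Bianchi identities it kills $\nabla\mathsf R$, and each $\mathsf R$ has two slots in each group. In our trivialization $\partial_i\sA_j$ is antisymmetric, so it does not contribute. The sum is therefore
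\[
\mathsf P^{ij}\big(q_1(\partial_i\partial_j\sg_F)+q_2(\partial_i\sg_F,\partial_j\sg_F)\big),
\]
where $q_1$ is linear, $q_2$ is bilinear, and both depend smoothly on $\sg_F(0)$.

Test this on $(S^2)^{n/2-1}\times S^1\times S^1\times F$, with $\sg_F$ depending only on the first circle. This is a Riemannian product of two manifolds of Euler characteristic zero, so its $\Theta$ vanishes. Also $e=0$, and $\mathsf P^{11}$ is a non-zero constant. Thus $\oint\big(q_1(\ddot\sg_F)+q_2(\dot\sg_F,\dot\sg_F)\big)=0$ for every loop of fibre metrics. Integrating by parts and using small loops shows that the integrand equals $\frac d{ds}q_1(\dot\sg_F)$. Put $\omega_t(\xi)=q_1(\mathcal L_{\xi^H}g_F)$. The sum is then $\mathsf P^{ij}\nabla_i\omega_{t,j}=\operatorname{div}(\mathsf P\omega_t)$.
\end{proof}

Let $\theta_t^R$ be the density $\theta_t$ on the double of $M_R$. For $R=\infty$ we mean the density on $M$.

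\begin{Cor}\label{radial}
For $r\ge r_0$, for $1\le t\le r^2$ and for all large $R\le\infty$,
\[
\int_{\{r\}\times Z}\theta_t^R=\Big(t^{-1/2}u(r/R)+r^{-1}w_t(r/R)+O\big(r^{-1}(\sqrt t/r)^\epsilon\big)\Big)dr .
\]
For $t\le1$ the error is $O(r^{-1-\epsilon})$ in $\cS$. The functions $u$ and $w_t=w_t^F+w_t^\fh$ are smooth on $[0,\frac\pi2]$. We have
\[
w_t^F(0)=0,\qquad \int_0^{\pi/2}w_t^F(s)\frac{ds}s=\int_B\mathfrak e\,\Theta_{F_y}(t).
\]
The function $w_t^\fh$ is a polynomial in $\fh_1$ without constant term, and is $O(t^{-1/2})$ in $C^1$ for $t\ge1$.
\end{Cor}

\begin{proof}
Take for $Y$ the warped product $dr^2+\rho^2g_B$. Over a ball of radius $cr$ the metric has the form $g_{h,h}$ with $h=1/r$. Its data are bounded, and they depend smoothly on $r/R\in[0,\frac\pi2]$ apart from a term $O(r^{-\epsilon})$ in $\sH$ which comes from $\fh'$. Extend them to $\R^n$ and apply Lemma \ref{local}, Taylor's formula with Lemma \ref{symbol}, and Proposition \ref{cancel}.

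The form $\omega_t$ is pulled back from $B$, and on a warped product $\mathsf P$ preserves $TB$. So the divergence integrates to zero over $\{r\}\times B$. The Euler density of an exact cone vanishes, whence $w_t^F(0)=0$.
\end{proof}

Integrating in $r$ for $R=\infty$ gives the expansion in Theorem \ref{main1}(1), in the form
\begin{equation}\label{fp}
\int_{r\le\ell}\theta_t=u(0)\,\ell\,t^{-1/2}+w_t(0)\log\ell+\Theta(t)+O\big((\sqrt t/\ell)^\epsilon\big),\qquad 1\le t\le\ell^2 .
\end{equation}
For $t\le1$ the error is $O(\ell^{-\epsilon})$ in $\cS$, and $\Theta\in\cS$. Put $\bar u=\int_0^{\pi/2}u$. Let $w_t^*$ be the finite part of $\int_0^{\pi/2}w_t(s)\,ds/s$, and define
\begin{equation}\label{mass}
\mathfrak m(\fh_1)=\tfrac12\,\cI_\infty\Big(\mathrm{f.p.}\int_0^{\pi/2}w_t^\fh(s)\frac{ds}s\Big).
\end{equation}
If $\dim F=0$, then by scaling $w_t^\fh$ is a sum of negative powers of $t$. These are annihilated by $\cI_\infty$, so $\mathfrak m=0$.

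\subsection{The heat supertrace of the truncation}
From here on $\delta$ may decrease from line to line.

\begin{Prop}\label{star}
There are constants $c_Z$ and $\tau_0>0$ such that for $1\le t\le\tau_0R^2$,
\[
\Theta_{M_R}(t)=\Theta(t)+w_t^*+w_t(0)\log R+\bar uRt^{-1/2}+c_Z+O\big((t/R^2)^\delta\big).
\]
For $t\le1$ the error is $O(R^{-\delta})$ in $\cS$.
\end{Prop}

\begin{proof}
Let $\varsigma$ be the reflection of the double. Then $\Theta_{M_R}=\int_{M_R}\theta_t^R+\frac12\Str(N\varsigma e^{-t\Delta})$. The Hodge star anticommutes with $\varsigma$ and $m$ is odd, so
\[
\Str(N\varsigma e^{-t\Delta})=\tfrac m2\Str(\varsigma e^{-t\Delta}).
\]
By McKean--Singer this is a constant $2c_Z$. If $\Sigma\ne\emptyset$, the star also changes the boundary condition there. By finite propagation speed and \eqref{count}, this changes the traces only by $O((R/\sqrt t)^ne^{-cR^2/t})$.

Put $\ell=\sqrt t\,(R/\sqrt t)^\eta$ with $\eta>0$ small. By Corollary \ref{radial},
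\[
\int_{\ell\le r\le\bar R}\theta_t^R=(\bar uR-u(0)\ell)\,t^{-1/2}+w_t(0)\log(R/\ell)+w_t^*+O\Big(\frac{\ell^2}{R\sqrt t}+\Big(\frac{\sqrt t}\ell\Big)^\epsilon\Big).
\]
To compare $\theta_t^R$ with $\theta_t$ on $r\le\ell$, transplant $g$ and $g_R$ from $\{r\le2\ell\}$ to $M_{4\ell}$, using the same cutoff for both. The two resulting metrics are uniformly equivalent to $g_{4\ell}$ and differ by $O((\ell/R)^2)$. By \eqref{count}, \eqref{tracenorm} and Lemma \ref{local},
\[
\Big|\int_{r\le\ell}(\theta_t^R-\theta_t)\Big|\le C(\ell/\sqrt t)^n\big((\ell/R)^2+e^{-c\ell^2/t}\big).
\]
Add \eqref{fp}. For small $\eta$, all errors are $O((t/R^2)^\delta)$.

For $t\le1$ take $\ell=R^\eta$. The heat parametrix then bounds the inner difference in $\cS$ by $O(\ell^{n+2}R^{-2})+O(\ell^{-\infty})$.
\end{proof}

\section{Renormalized analytic torsion and Reidemeister torsion}

We now prove Theorems \ref{main1} and \ref{main2}. Let $\Theta_R^\bg$ be the part of $\Theta_{M_R}$ coming from the orthogonal complement of $S_R$. Then
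\[
\Theta_{M_R}=\Theta_R^\bg+\kappa+O(t/R^2)
\]
with $\kappa$ independent of $R$. Let $\hat\Theta(\tau)$ be the weighted heat trace of the limit spectrum in Lemma \ref{model}(2). By Proposition \ref{eigen} and \eqref{count},
\begin{equation}\label{conv}
\Theta_R^\bg(R^2\tau)\to\hat\Theta(\tau)\qquad(R\to\infty).
\end{equation}
On each half-line $\tau\ge\tau_1>0$ the convergence is dominated by $Ce^{-c\tau}$.

For a non-critical end and $\tau\le1$, the difference in \eqref{conv} is $O(R^{-\delta}\tau^{-m})$. Indeed, the first $j_0$ eigenvalues contribute $O(j_0\ep^{1/2}\tau^{-1/2})$. The others contribute $O(\tau^{-m}/j_0)$, because $R\mu_j$ and $R\hat\mu_j$ are at least $cj^{1/m}$. Take $j_0=\ep^{-1/4}$.

\subsection{Large times}
Put $f(t)=\Theta(t)+w_t^*$. For fixed $\tau\le\tau_0$, Proposition \ref{star} and \eqref{conv} give
\begin{equation}\label{match}
f(R^2\tau)=\hat\Theta(\tau)-\bar u\tau^{-1/2}+\kappa-c_Z+O(\tau^\delta)+o(1),\qquad R\to\infty .
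\end{equation}
The upper and lower limits of $f$ at infinity therefore differ by $O(\tau^\delta)$, for every $\tau$. So $f(\infty)$ exists, and
\begin{equation}\label{hat}
\hat\Theta(\tau)=\bar u\tau^{-1/2}+\hat c+O(\tau^\delta),\qquad \hat c=f(\infty)+c_Z-\kappa .
\end{equation}
Since $w_t^*$ converges at the rate $t^{-1/2}$, the limit $\Theta(\infty)$ exists.

For a non-critical end, the term $o(1)$ in \eqref{match} is $O(R^{-\delta}\tau^{-m})$. Taking $\tau$ to be a small negative power of $t=R^2\tau$ gives $\Theta(t)=\Theta(\infty)+O(t^{-\delta})$.

\subsection{The torsion of the big eigenvalues}
By Proposition \ref{star} and \eqref{hat}, for $t\le\tau_0R^2$,
\[
\Theta_R^\bg(t)-\hat\Theta(t/R^2)=f(t)-f(\infty)+w_t(0)\log R+O\big((t/R^2)^\delta\big).
\]
On $t\le1$ there is an additional error $O(R^{-\delta})$ in $\cS$. Apply $\cI_{R^2\tau}$ for fixed $\tau$, and use \eqref{conv} for $t\ge R^2\tau$. This gives
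\[
\cI_\infty(\Theta_R^\bg)=\cI_\infty(\hat\Theta)+\cI_{R^2\tau}(f-f(\infty))+c'\log R+O(\tau^\delta)+o(1),
\]
where $c'=2\hat c+\cI_\infty(w_\bullet(0))$. Since $f$ converges, we may replace $\cI_{R^2\tau}$ by $\cI_{R^2}$ at a cost $o(1)$. Letting $\tau\to0$, we obtain for the torsion $T_R^\bg$ of the big eigenvalues
\begin{equation}\label{big}
\log T_R^\bg=\tfrac12\cI_{R^2}(\Theta-\Theta(\infty))+\tfrac12\cI_\infty(\hat\Theta)+\int_B\mathfrak e\log T(F_y,E)+\mathfrak m+\tfrac{c'}2\log R+o(1).
\end{equation}

\subsection{Conclusion}
The torsion norm of $M_R$ is $T_R^\bg$ times the norm of $\det S_R$. By Proposition \ref{small}, the latter may be replaced by the norm of $\det\cM_R^\sm$, up to a factor $1+o(1)$. We now add the contributions of $\det\cM_R^\sm$ and of $\frac12\cI_\infty(\hat\Theta)$, omitting multiples of $\log R$ and terms $o(1)$. The required values are computed in Appendix \ref{app}.

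The summand $A^\perp$ contributes $-\frac12\zeta_B'(0)$. Consider a unit vector of degree $k$ in $A_\pm\cap A^p$, and put $a=b-2p$. Its contribution is $\frac12(-1)^k$ times the following quantity.
\begin{itemize}
\item In $A_-$ with $a\ge0$: its squared norm is asymptotic to $R^{a+1}\int_0^{\pi/2}\sin^a$. We get $\log\big(D^{\rm ev}_a/\int_0^{\pi/2}\sin^a\big)=\log\gamma_a$.
\item In $A_+$ with $a\le0$: we get $\log D^{\rm odd}_{|a|}=\log\gamma_{|a|}$.
\item In $A_+$ with $a=1$: there is an eigenvalue asymptotic to $(R^2\log R)^{-1}$. We get $\log D_1^{\rm ev}-\log\log R=\log\gamma_1-\log\log R$.
\item In $A_-$ with $a=-1$: its squared norm is asymptotic to $\log R$. We get $\log D^{\rm odd}_1-\log\log R=\log\gamma_1-\log\log R$.
\end{itemize}
The boundary of $M_R$ is totally geodesic. Theorem \ref{CM} for $M_R$, together with \eqref{big}, now yields
\[
\mathcal A+\log\|\xi\|^{IR}=\log\|\xi\|_{L^2(M)}+\tfrac12\Big(\cI_{R^2}(\Theta-\Theta(\infty))-\chi_c\log\log R\Big)+c''\log R+o(1)
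\]
for some constant $c''$. Since $\Theta$ converges, the bracket is $o(\log R)$. Hence $c''=0$, and the bracket converges. This proves Theorem \ref{main1}(2) and the formula of Theorem \ref{main2}. The two remaining statements about $\zeta_B$ are proved in Appendix \ref{app}. \qed

\section{Renormalized analytic torsion under metric perturbations}

We prove Theorem \ref{main3}. The norm $\|\cdot\|^{IR}$ on reduced $L^2$-cohomology does not involve $\fh$, and $\mathcal A$ involves it only through $\mathfrak m(\fh_1)$. So the first two statements follow from Theorem \ref{main2}.

For the last statement let $F$ be a Riemannian two-sphere, $E$ trivial, and $\mu\in C^\infty(F)$. On $\R^3\times F$ consider metrics which for $r\ge1$ equal
\[
(1+\gamma\mu/r)\,g_{\R^3}+g_F .
\]
Then $\mathfrak m$ is a polynomial in $\gamma$. It suffices to show that its linear coefficient is non-zero for some $g_F$ and $\mu$.

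By Theorem \ref{main2}, $\mathfrak m$ does not depend on $\psi$. Shrink the support of $\psi$ to zero by rescaling. In the limit, the linear coefficient is computed on the flat base $\R^3$, for the perturbation $\gamma\mu\varphi\,g_{\R^3}$ with $\varphi=\psi(r)/r$.

Filter the endomorphisms of $\Lambda^*\R^3$ by their degree in the six Clifford generators. The supertrace sees only degree six, and $N$ has degree two. In the Weitzenb\"ock formula, the only term of $\dot\Delta$ of degree four comes from the linearized horizontal curvature. This is $\mu$ times the linearized curvature of $(1+\gamma\varphi)g_{\R^3}$. Duhamel's formula therefore gives
\[
\dot\vartheta_t=\Str_F(\mu e^{-t\Delta_F})\,\dot\theta_t^{\R^3}.
\]
In dimension three the leading term of $\theta_t$ is a non-zero multiple of $t^{-1/2}\mathrm{scal}$, as one sees on $S^2\times\R$. The linearized scalar curvature is a non-zero multiple of $\Delta\varphi$, and $\int_{\R^3\setminus0}\Delta\varphi\ne0$. So the linear coefficient of $\mathfrak m$ is a non-zero multiple of
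\[
\cI_\infty\big(t^{-1/2}\Str_F(\mu e^{-t\Delta_F})\big)=\Gamma(-\tfrac12)\int_F(\Delta\mu)(z)\,\zeta_F(\tfrac12;z)\,dz .
\]
Here $\zeta_F(s;z)$ is the local zeta function of the scalar Laplacian. We have used that an eigenfunction $e_\lambda$ with $\lambda>0$ contributes $e^{-t\lambda}(2e_\lambda^2-2|de_\lambda|^2/\lambda)=e^{-t\lambda}\lambda^{-1}\Delta(e_\lambda^2)$ to the index density.

It remains to find a metric for which $\zeta_F(\frac12;z)$ is not constant. The function $\zeta_F(\frac12;z)$ is the gradient of $\zeta_F(\frac12)$ under conformal variations. If it were always constant, uniformization would give $\zeta_F(\frac12)=c\sqrt{\mathrm{area}}$ for all metrics on $S^2$.

Take a cylinder of length $L$ with two fixed caps. In the Mellin integral for $\zeta_F(\frac12)$, the part $t\le1$ is $O(L)$. The part $t\ge1$ is at least $c\sum_{j\le L}L/j$, because $\lambda_j\le Cj^2/L^2$ for $j\le L$. So $\zeta_F(\frac12)\ge cL\log L-CL$, a contradiction. \qed

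\section{A gluing formula for renormalized analytic torsion}

We prove Theorem \ref{main4}. The long exact sequence gives an isomorphism
\[
\det H^*(\overline M_1,\Sigma)\otimes\det H^*(M_2)\to\det H^*(\overline M),
\]
which is an isometry of Reidemeister norms \cite{Mi}. Write both $\det H^*(\overline M_1,\Sigma)$ and $\det H^*(\overline M)$ in the form $\det\mathcal H_{(2)}\otimes\det A_-$, and cancel the common factor $\det\bigoplus_{b-2p\ge2}A^p$. This defines $\Phi$.

The constant $\mathcal A$ of $(M_1,\Sigma)$ exceeds that of $M$ by $\frac14\chi(\Sigma,E)\log2$. Theorem \ref{CM} for $M_2$ contributes the same amount again. The formula follows.

If $A^p=0$ for $|b-2p|\le1$, then $A_+$ is the same for $M$ and $M_1$. In that case $\Phi$ is induced, up to sign, by the long exact sequence of $0\to\cW_+(M_1,\Sigma)\to\cW_+(M)\to\Omega^*(M_2,E)\to0$, as in \cite{LV}. Here we place the collar inside $M_1$ and allow the usual matching condition along $\Sigma$. \qed

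\appendix
\section{The spectrum of the model complex}\label{app}

We prove Lemma \ref{model} and compute $\cI_\infty(\hat\Theta)$. Put $a=b-2p=1-2\alpha_p$. Off the summands $A^p$ with $|a|=1$ we may rescale to $R=1$.

\subsection*{The summand $A^\perp$}
Let $\omega$ be a coexact eigenform in $\Omega^p(B,\cH^q)$ with eigenvalue $\lambda$. On the forms $f(r)\omega$, the operator $d^*d$ has the quadratic form
\[
\int_0^{\pi/2}\big(|f'|^2+\lambda|f|^2\sin^{-2}r\big)\sin^ar\,dr,
\]
with the Neumann condition at $\frac\pi2$. Its eigenfunctions are $\sin^{\nu+\alpha_p}r$ times Gegenbauer polynomials in $\cos r$ of even degree $j$. The eigenvalues are
\[
\lambda_j(\alpha_p)=(\nu+\alpha_p+j)(\nu-\alpha_p+j+1).
\]
The rest of the coexact spectrum generated by $\omega$ lies in degree $p+q+1$. It is the spectrum of $dd^*$ on the forms $f\sin^{2-a}r\,dr\wedge\fd\omega$. This is the same problem with $a$ replaced by $2-a$ and the Dirichlet condition at $\frac\pi2$. Its eigenvalues are $\lambda_j(-\alpha_p)$ with $j$ odd.

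The duality $\omega\mapsto*_Z\fd\omega$ preserves $\lambda$ and reverses $\alpha_p$. Since $m$ is odd, it also reverses the parity of $p+q$. So the two families combine to give $\zeta_B$, and $A^\perp$ contributes $-\zeta_B'(0)$ to $\cI_\infty(\hat\Theta)$.

\subsection*{The summands $A^p$}
For $|a|\ne1$ the same computation applies with $\lambda=0$. The exponent of $\sin r$ is $0$ on $A_-$ and $1-a$ on $A_+$. The positive eigenvalues are $i(i+|a|)$, with $i=2,4,\dots$ on $A_-$ and $i=1,3,\dots$ on $A_+$.

For $a=1$ we have the radial Laplacian on a round hemisphere with a hole of radius $1/2R$. Its eigenfunctions are Legendre functions. For either condition at the hole, the eigenvalues converge to $i(i+1)$, $i=0,2,\dots$. For the Dirichlet condition the lowest one is asymptotic to the capacity of the hole divided by the area, that is, to $1/\log R$.

For $a=-1$ the map $f\mapsto f'/\rho$ leads to the case $a=1$ with Dirichlet and Neumann conditions interchanged. The positive eigenvalues converge to $i(i+1)$, $i=1,3,\dots$. In both cases a uniform Weyl bound follows from Dirichlet monotonicity and interlacing. This proves parts (1) and (2) of Lemma \ref{model}.

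Lerch's formula gives the regularized products of $i(i+a)$, for $a\ge0$, over even and over odd $i>0$:
\[
D_a^{\rm ev}=\frac{2^{-a/2}\pi}{\Gamma(1+\frac a2)}=\gamma_a\int_0^{\pi/2}\sin^ar\,dr,\qquad D_a^{\rm odd}=\gamma_a .
\]
The zeta functions of these sequences are regular at $0$. By \eqref{hat}, so is $\zeta_B$.

\subsection*{Proof of Lemma \ref{model}(3)}
Off the summands with $|a|=1$, the operator $D$ on $\cY_1$ is of regular singular type. Its maximal domain embeds continuously in $r^\delta L^2$ for some $\delta>0$ \cite{BS}. Rescaling gives the estimate with the factor $R^{-\delta}$.

For $|a|=1$, the Hodge star of the interval turns one-forms for $a$ into functions for $-a$. So it suffices to treat functions. For $a=1$, the Cauchy--Schwarz inequality gives
\[
|y(r)|\le C\big(R^{-1}\|y\|+\log^{1/2}(2\bar R/r)\,\|y'\|\big),
\]
which again yields the factor $R^{-\delta}$. For $a=-1$ it gives $|y(r)-y(\frac12)|\le Cr\|y'\|$. Hence
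\[
|y(\tfrac12)|\sqrt{\log R}\le C(\|y\|+R\|y'\|),\qquad \|\rr^{-\delta}y\|\le C|y(\tfrac12)|+CR^{1-\delta}\|y'\| ,
\]
which is the claim.

\subsection*{Proof of \eqref{evenb}}
Write $\lambda_j(\alpha_p)=(x_j+c)(x_j-c)$ with $x_j=\nu+j+\frac12$ and $c=\alpha_p-\frac12$. For even $b$, the function $\sum\nu^{-s}$ has poles only at even integers. By the Euler--Maclaurin formula, $X(s)=\sum_{\nu,j}x_j^{-s}$ then has poles only at odd integers. Expanding in $c/x_j$, we find that both $\sum\lambda_j^{-s}$ and $\sum\big((x_j+c)^{-s}+(x_j-c)^{-s}\big)$ have the derivative
\[
2X'(0)+\sum_{i\ge1}c^{2i}X(2i)/i
\]
at $s=0$. In the alternating sum over $p,q$, duality replaces $(\nu-\alpha_p+j+1)^{-s}$ by $-(\nu+\alpha_p+j+1)^{-s}$. The sum over $j$ then telescopes to $(\nu+\alpha_p)^{-s}$. \qed

\end{document}
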